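\documentclass[english]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=9mm,label=\rm{(\roman*)}}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Real forms of complexity-one varieties]{A short proof of the finiteness of real forms\\ of complexity-one varieties}
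\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lucchini Arteche and Terpereau proved that a real variety of complexity one under a connected reductive group $G$ has finitely many $(\R,G)$-forms. We give a short proof of this theorem, with no normality or quasi-projectivity assumption. Using relative anticanonical sections, we write down a homomorphism from a finite-index subgroup of the equivariant automorphism group to $\Z^m$. Its kernel acts on a projective bundle over a curve, from which we deduce that it is an algebraic group. Finiteness then follows by counting involutions. The proof uses neither the structure theory of spherical varieties nor the representability of automorphism functors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over $\R$, acting on a real variety $X$. An \emph{$(\R,G)$-form} of $X$ is a real $G$-variety whose complexification is $G_\C$-equivariantly isomorphic to $X_\C$. The \emph{complexity} of $X$ is the smallest codimension in $X_\C$ of an orbit of a Borel subgroup of $G_\C$.

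Lesieutre \cite{Les18} found a projective variety with infinitely many real forms, and Dinh and Oguiso \cite{DO19} found a surface with this property. Finiteness therefore fails in complexity two, already for the trivial group. Lucchini Arteche and Terpereau showed that it holds in complexity one \cite[Th.~6.3]{LAT}. This article gives a simpler proof of their result.

\begin{theorem}[Theorem~\ref{thm: real forms}]\label{main th A}
Let $G$ be a connected reductive group over $\R$. Up to isomorphism, a real $G$-variety of complexity one has finitely many $(\R,G)$-forms.
\end{theorem}

As in \cite{LAT}, we deduce finiteness from a description of the group $\Aut^G(X)$ of equivariant automorphisms. The following statement, which only concerns complex varieties, is enough.

\begin{theorem}[Proposition~\ref{prop: almost homogeneous} and Theorem~\ref{thm: structure}]\label{main th B}
Let $G$ be a connected reductive group over $\C$, and let $X$ be a $G$-variety of complexity one. Then there are a subgroup $A'\subset\Aut^G(X)$ of finite index and a homomorphism $\delta\colon A'\to\Z^m$, for some $m\geq0$, whose kernel is an algebraic subgroup of $\Aut^G(X)$.
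\end{theorem}

The main case is that where $G$ has no dense orbit, so that there is a rational quotient $\pi\colon X\dashrightarrow C$ to a smooth projective curve. The proof in \cite{LAT} then constructs a canonical open subset of $X$ which is an \'etale-locally trivial fibration in spherical homogeneous spaces, and converts it into a torsor under a group of multiplicative type. This relies on the generic stabilizer theorem of Alexeev and Brion \cite{AB05} and on results from \cite{CKPR11,BP87}. It then shows that the automorphism sheaves of the torsor and of $X$ are representable.

We replace these steps by a computation with highest weight vectors. Finitely many simple $G$-modules $V_i$ of sections of a power of the relative anticanonical bundle of $\pi$ map $X$ birationally onto a subvariety of $C\times\PP(\bigoplus_i V_i^*)$. An equivariant automorphism multiplies each $V_i$ by a rational function $u_i$ on $C$, and $\delta$ records the orders of the $u_i$ at a fixed finite set of points. The kernel of $\delta$ acts biregularly on a projective bundle over $C$. An algebraicity criterion (Proposition~\ref{prop: criterion}), proved by linear algebra and Krull's intersection theorem, brings us back to $X$. No stabilizer or torsor appears, and there is no case distinction on the curve.

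Several ideas come from earlier work. The division into two cases, and the plan of showing that $\Aut^G(X)$ is algebraic up to a virtually abelian quotient, are those of \cite{LAT}. Proposition~\ref{prop: criterion} plays the role of \cite[Prop.~2.4]{LAT}; for affine varieties it is due to Kraft \cite[Th.~2]{Kra18}, who also argues by linear algebra. Anticanonical sections obtained by wedging vector fields of a Borel subgroup were used by Brion for spherical varieties \cite[\S4.1]{Bri97}; see also \cite[\S4]{GH15}, and \cite[\S3]{LL24} for anticanonical divisors in complexity one. Studying equivariant automorphisms through their effect on Borel eigenvectors is a method of Knop \cite{Kno96}. The final count of involutions is of a classical kind; compare \cite{BS64} and \cite[\S2]{DGLOWY}.

\begin{remark}
The article \cite{LAT} also contains representability theorems over general base fields. They are not needed for Theorem~\ref{main th A}, and we do not reprove them in that generality. Over $\C$, representability follows quickly from Theorem~\ref{main th B}; see Remark~\ref{rk: representability}.
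\end{remark}

\subsection*{Notation and setting}
A variety is a separated, geometrically integral scheme of finite type. Algebraic groups are of finite type, but need not be linear or connected. In \S\S\,\ref{sec: criterion}--\ref{sec: one parameter} the base field is $\C$. An \emph{algebraic subgroup} of $\Aut(X)$, or of $\Aut^G(X)$, is a subgroup which is the image of an algebraic group acting on $X$; dividing by the kernel, we always take the action to be faithful.

A connected complex algebraic group is generated by the image of its exponential map, hence by divisible subgroups. Therefore:
\begin{enumerate}[label=$(\ast)$]
\item\label{star} a connected complex algebraic group has no proper subgroup of finite index and no nonzero homomorphism to $\Z^m$.
\end{enumerate}
Beyond textbook algebraic geometry and Lie theory, we use the following classical facts.
\begin{enumerate}[label=\rm{(F\arabic*)}]
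\item\label{F Rosenlicht} If an algebraic group $H$ acts on a variety $X$, the transcendence degree of $\C(X)^H$ is the codimension of a general orbit \cite[\S2.3]{PV94}.
\item\label{F affine} Over an algebraically closed field, a homogeneous space of a connected solvable linear group is affine \cite[Th.~5]{Ros63}.
\item\label{F module} If $G$ is reductive, the space of sections of a $G$-linearized line bundle on a $G$-variety is a sum of finite-dimensional simple rational $G$-modules \cite[Ch.~1]{MFK94}.
\item\label{F projective} The automorphisms of a smooth projective variety $P$ that fix all numerical classes of divisors form an algebraic subgroup of $\Aut(P)$ (\cite{Fuj78,Lie78}; see \cite[Th.~2.10]{Bri18}). We only need this for projective bundles over curves.
\item\label{F Whitney} The set of real points of an $\R$-scheme of finite type has finitely many connected components in the Euclidean topology \cite{Whi57}.
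\end{enumerate}

\section{An algebraicity criterion for groups of automorphisms}\label{sec: criterion}
In this section, we show that a group of automorphisms lies in an algebraic group as soon as it does so on some birational model. We begin with a lemma on families of morphisms.

\begin{lemma}\label{lem: Krull}
Let $T$ and $X$ be varieties, let $\mu\colon T\times X\dashrightarrow X$ be a rational map, and let $E\subset T(\C)$ be Zariski dense. Assume that, for every $e\in E$, the domain of $\mu$ meets $\{e\}\times X$ and $\mu(e,\cdot)$ extends to a morphism $\mu_e\colon X\to X$. Then the domain of $\mu$ meets $T\times\{x\}$ for every $x\in X(\C)$.
\end{lemma}

\begin{proof}
We may assume that $T=\Spec(R)$. Since $X$ has a finite affine cover and $T$ is irreducible, we may replace $E$ by a dense subset and assume that all the points $\mu_e(x)$ lie in one affine open subset $W\subset X$. Then $\mu^{-1}(W)$ meets $\{e\}\times X$ for all $e\in E$. Let $(\OO,\m)$ be the local ring of $X$ at $x$, and let $(\OO',\m')$ be that of $T\times X$ at the generic point of $T\times\{x\}$. It suffices to show that $f\circ\mu\in\OO'$ for every regular function $f$ on $W$.

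Write $f\circ\mu=p/q$ with $p,q\in R\otimes_\C\OO$. Restricting to $\{e\}\times X$ gives
\[
p_e=q_e\cdot(f\circ\mu_e)\in q_e\OO\qquad\text{for all }e\in E.
\]
Fix $n\geq1$. In a basis of $\OO/\m^n$, the congruence $p\equiv qh \pmod{\m^n}$ is a finite system of linear equations in the coordinates of $h$, with coefficients in $R$. This system is solvable at every $e\in E$. By density, its matrix and its augmented matrix both attain their generic rank at some $e\in E$, so it is solvable over $\C(T)$. Since $\OO'/\m'^n=\C(T)\otimes_\C\OO/\m^n$, we obtain $p\in q\OO'+\m'^n$. This holds for all $n$, so $p\in q\OO'$ by Krull's intersection theorem.
\end{proof}

\begin{proposition}\label{prop: criterion}
Let $G$ be an algebraic group, let $X$ be a $G$-variety, and let $E\subset\Aut^G(X)$ be a subgroup. Assume that there is a birational map $j\colon X\dashrightarrow Y$ such that $jEj^{-1}$ lies in an algebraic subgroup of $\Aut(Y)$. Then $E$ lies in an algebraic subgroup of $\Aut^G(X)$.
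\end{proposition}

\begin{proof}
Let $Z$ be the closure of $jEj^{-1}$ in the given algebraic group, and view $E$ as a dense subgroup of $Z$. The domain of the rational map
\[
\mu\colon Z\times X\dashrightarrow X,\qquad (z,x)\longmapsto j^{-1}(z\cdot j(x)),
\]
meets every $\{z\}\times X$. Fix $x\in X(\C)$. By Lemma~\ref{lem: Krull}, applied to $Z^\circ$ and $E\cap Z^\circ$, the open set $\Omega$ of those $z\in Z$ such that $\mu$ is defined at $(z,x)$ is nonempty. It is stable under left translation by $E$, because $\mu(ez,\cdot)=e\circ\mu(z,\cdot)$ and each $e\in E$ is an automorphism of $X$. Every coset $Ez$ is dense and thus meets $\Omega$. Hence $\Omega=Z$, and $\mu$ is a morphism.

By density, $\mu$ is an action of $Z$ on $X$. It commutes with $G$ because the action of $E$ does, and its image contains $E$.
\end{proof}

\section{The case of a dense orbit}\label{sec: almost homogeneous}
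For almost homogeneous varieties, the criterion gives Theorem~\ref{main th B} at once, with $A'=\Aut^G(X)$ and $m=0$ (compare \cite[Th.~3.3]{LAT}).

\begin{proposition}\label{prop: almost homogeneous}
Let $G$ be a linear algebraic group, and let $X$ be a $G$-variety with a dense orbit. Then $\Aut^G(X)$ is an algebraic subgroup of $\Aut(X)$.
\end{proposition}

\begin{proof}
The group $\Aut^G(X)$ preserves the dense orbit $Y\simeq G/H$. It acts on $Y$ through $\Aut^G(Y)=N_G(H)/H$, which is an algebraic subgroup of $\Aut(Y)$. Apply Proposition~\ref{prop: criterion} with $E=\Aut^G(X)$.
\end{proof}

\section{The case of a one-parameter family of orbits}\label{sec: one parameter}
In this section, $G$ is a connected reductive group with Borel subgroup $B$, and $X$ is a $G$-variety of complexity one with no dense orbit. Our goal is to prove Theorem~\ref{main th B} for $X$. We write $A=\Aut^G(X)$, $K=\C(X)$ and $d=\dim X-1$.

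By \ref{F Rosenlicht}, the fields $K^G\subset K^B$ both have transcendence degree one. An element of $K^B$ is thus algebraic over $K^G$, so its $G$-orbit is finite, and it is $G$-invariant by \ref{star}. Hence
\begin{equation}\label{eq: invariants}
K^B=K^G=\C(C)
\end{equation}
for a smooth projective curve $C$. The group $A$ acts on $K^G$, hence on $C$, and the rational map $\pi\colon X\dashrightarrow C$ is $G$-invariant and $A$-equivariant.

Let $X_0$ be the set of smooth points of $X$ at which $\pi$ is defined and smooth. It is a dense open subset, stable under $G$ and $A$, and from now on $\pi$ denotes the morphism $X_0\to C$. Put
\[
S=C\setminus\pi(X_0)\qquad\text{and}\qquad L=\textstyle\bigwedge^d T_{X_0/C}.
\]
The set $S$ is finite and $A$-stable. The line bundle $L$ carries commuting actions of $G$ and $A$, given by differentials. We first show that its powers have enough sections.

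\begin{lemma}\label{lem: sections}
There are an integer $n\geq1$ and finite-dimensional simple $G$-modules $V_1,\dots,V_r$ of rational sections of $L^{\otimes n}$ such that the map
\[
j\colon X\dashrightarrow C\times\PP(V_1^*\oplus\dots\oplus V_r^*),
\]
given by $\pi$ and by evaluation of sections, is birational onto its image.
\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak b$ of $B$ acts by vector fields tangent to the fibers of $\pi$. This gives a $B$-equivariant map $\bigwedge^d\mathfrak b\to H^0(X_0,L)$, which is nonzero because general $B$-orbits have dimension $d$. By the Lie--Kolchin theorem, its image contains a $B$-eigenvector $s$.

Let $F$ be the generic fiber of $\pi$, and let $F_s\subset F$ be the $B$-stable open subset where $s\neq0$. At every point of $F_s$, the vector fields from $\mathfrak b$ span the tangent space. Over an algebraic closure of $\C(C)$, all the $B$-orbits in $F_s$ are therefore open, and $F_s$ is a finite disjoint union of such orbits. By \ref{F affine}, $F_s$ is affine.

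Choose generators $f_1,\dots,f_l$ of the $\C(C)$-algebra $\OO(F_s)$; they generate the field $K$ over $\C(C)$. For $n$ large, the sections $s^n,f_1s^n,\dots,f_ls^n$ of $L^{\otimes n}$ are regular on $F$ \cite[II, Lem.~5.14]{Har77}, hence on $\pi^{-1}(C')$ for some dense open subset $C'\subset C$. By \ref{F module}, they lie in a finite sum of simple submodules $V_i$ of $H^0(\pi^{-1}(C'),L^{\otimes n})$. The function field of the image of $j$ then contains $\C(C)$ and $f_1,\dots,f_l$, so it equals $K$.
\end{proof}

We fix such modules $V_i$, and compute how $A$ acts on their elements.

\begin{lemma}\label{lem: multipliers}
For each $i$, there are functions $u_i(\varphi)\in\C(C)^\times$, indexed by $\varphi\in A$, and a divisor $D_i$ supported on $C\setminus S$, such that for all $\varphi,\psi\in A$:
\begin{enumerate}
\item\label{item scalar} $\varphi^*v=u_i(\varphi)\,v$ for every $v\in V_i$;
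\item\label{item cocycle} $u_i(\varphi\psi)=(u_i(\varphi)\circ\psi)\cdot u_i(\psi)$;
\item\label{item divisor} $\dv u_i(\varphi)=\varphi^*D_i-D_i$ on $C\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_i\in V_i$ be a highest weight vector. Then $\varphi^*v_i$ is a $B$-eigenvector of the same weight, so $u_i(\varphi)=\varphi^*v_i/v_i$ lies in $K^B$. By \eqref{eq: invariants}, this function is $G$-invariant. Hence \ref{item scalar} holds for the $G$-translates of $v_i$, which span $V_i$. Part~\ref{item cocycle} follows from $(\varphi\psi)^*=\psi^*\varphi^*$.

For $c\in C\setminus S$ and a nonzero rational section $v$ of $L^{\otimes n}$, let $\nu_c(v)$ be the minimum of the orders of $v$ along the components of $\pi^{-1}(c)$. It is zero for all but finitely many $c$. Since $\varphi$ maps $\pi^{-1}(c)$ onto $\pi^{-1}(\varphi(c))$, and since the fibers of $\pi$ are reduced, we have
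\[
\nu_{\varphi(c)}(v_i)=\nu_c(\varphi^*v_i)=\ord_c u_i(\varphi)+\nu_c(v_i).
\]
This is \ref{item divisor} for $D_i=\sum_{c\notin S}\nu_c(v_i)\,c$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm: structure}
Let $A'\subset A$ be the finite-index subgroup that fixes every point of $S$. Then
\[
\delta\colon A'\longrightarrow(\Z^r)^S,\qquad \varphi\longmapsto\bigl(\ord_c u_i(\varphi)\bigr)_{1\leq i\leq r,\ c\in S},
\]
is a homomorphism, and $N=\Ker(\delta)$ is an algebraic subgroup of $\Aut^G(X)$.
\end{theorem}

\begin{proof}
The map $\delta$ is a homomorphism by Lemma~\ref{lem: multipliers}\ref{item cocycle}. Consider the vector bundle
\[
\mathcal E=\bigoplus_{i=1}^r V_i\otimes\OO_C(D_i),
\]
and let $P\to C$ be the bundle of lines in its dual. Away from the supports of the $D_i$, it coincides with $C\times\PP(\bigoplus_iV_i^*)$. We may thus view $j$ as a birational map from $X$ to a closed subvariety $Y\subset P$.

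Let $\varphi\in N$. The equality $\dv u_i(\varphi)=\varphi^*D_i-D_i$ now holds on the whole of $C$, since both sides have coefficient zero at the points of $S$. Multiplication by $u_i(\varphi)$ is therefore an isomorphism $\varphi^*\OO_C(D_i)\to\OO_C(D_i)$. The resulting isomorphism $\varphi^*\mathcal E\to\mathcal E$ induces an automorphism $\widehat\varphi$ of $P$, given over a general point $c\in C$ by
\[
\widehat\varphi\bigl(c,[y_1:\dots:y_r]\bigr)=\bigl(\varphi(c),[u_1(\varphi)(c)\,y_1:\dots:u_r(\varphi)(c)\,y_r]\bigr),\qquad y_i\in V_i^*.
\]
By Lemma~\ref{lem: multipliers}\ref{item scalar}, we have $\widehat\varphi\circ j=j\circ\varphi$; in particular, $\widehat\varphi$ preserves $Y$. Moreover, $\widehat\varphi$ fixes the numerical classes of $\OO_P(1)$ and of a fiber, and these generate all numerical classes of divisors on $P$. So $\widehat\varphi$ lies in the stabilizer of $Y$ in the algebraic group of \ref{F projective}.

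Thus $jNj^{-1}$ lies in an algebraic subgroup of $\Aut(Y)$. By Proposition~\ref{prop: criterion}, $N$ lies in an algebraic subgroup $Z$ of $A$. By \ref{star}, we have $Z^\circ\subset A'$ and $\delta(Z^\circ)=0$. Hence $Z^\circ\subset N\subset Z$, and $N$ is a union of connected components of $Z$.
\end{proof}

\section{Finiteness of real forms}\label{sec: real forms}
In this section, we deduce Theorem~\ref{main th A} from Theorem~\ref{main th B} by counting conjugacy classes of antiregular involutions. The first lemma amounts to the well-known finiteness of the Galois cohomology of real algebraic groups (see \cite{BS64} and \cite[Th.~2.8]{DGLOWY}). We include the standard argument that nearby involutions are conjugate.

\begin{lemma}\label{lem: involutions}
Let $X$ be a complex variety, let $N$ be an algebraic subgroup of $\Aut(X)$, and let $\tau$ be an antiregular involution of $X$ that normalizes $N$. Then the involutions in $N\tau$ fall into finitely many $N$-conjugacy classes.
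\end{lemma}

\begin{proof}
By faithfulness and noetherianity, some point $x$ of some power $X^p$ has trivial stabilizer in $N$, and then so does $\tau(x)$. The orbit maps identify $N$ with $N\cdot x$ and with $N\cdot\tau(x)$. As $\tau(g\cdot x)=(\tau g\tau)\cdot\tau(x)$, the map $g\mapsto\tau g\tau$ is antiregular on $N$.

Now $g\tau$ is an involution if and only if $g$ is fixed by the antiregular involution $g\mapsto\tau g^{-1}\tau$ of the quasi-projective scheme $N$. By \ref{F Whitney}, the set $I$ of involutions in $N\tau$ thus has finitely many connected components in the Euclidean topology. It remains to see that each conjugacy class is open in $I$.

Let $\rho\in I$, and let $\theta$ be the differential of the conjugation by $\rho$ on $N$. For $\rho'\in I$ close to $\rho$, write $\rho'\rho=\exp(\xi)$ with $\xi$ small. Then $\exp(\theta\xi)=\rho\rho'=\exp(-\xi)$, so $\theta\xi=-\xi$. The element $h=\exp(\xi/2)$ therefore satisfies $h\rho h^{-1}=h^2\rho=\rho'$.
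\end{proof}

\begin{theorem}\label{thm: real forms}
Let $G$ be a connected reductive group over $\R$. Up to isomorphism, a real $G$-variety $X$ of complexity one has finitely many $(\R,G)$-forms.
\end{theorem}

\begin{proof}
Let $A=\Aut^{G_\C}(X_\C)$, and let $\sigma$ be the complex conjugation of $X_\C$. It normalizes $A$, so $\widetilde A=A\cup A\sigma$ is a group. The complex conjugation of an $(\R,G)$-form, transported to $X_\C$ by an equivariant isomorphism, is an involution in $A\sigma$. If two such involutions are conjugate in $\widetilde A$, then they are conjugate by an element of $A$, as each commutes with itself. This element descends to a $G$-isomorphism between the two forms. It is thus enough to show that the involutions in $A\sigma$ fall into finitely many $\widetilde A$-conjugacy classes.

Let $\delta\colon A'\to\Z^m$ be given by Theorem~\ref{main th B}, and put $N=\Ker(\delta)$. Choose representatives $\gamma_1,\dots,\gamma_l$ of $\widetilde A/A'$, and set
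\[
A_1=\bigcap_k\gamma_kA'\gamma_k^{-1},\qquad N_1=\bigcap_k\gamma_kN\gamma_k^{-1}.
\]
Both groups are normal in $\widetilde A$. By \ref{star}, each $\gamma_k^{-1}N^\circ\gamma_k$ lies in $N$. Hence $N^\circ\subset N_1\subset N$, and $N_1$ is algebraic. Moreover, $M=A_1/N_1$ has finite index in $Q=\widetilde A/N_1$, and it embeds in $(\Z^m)^l$.

The group $Q$ has finitely many conjugacy classes of involutions. Indeed, let $t\in Q$ be an involution. The involutions in the coset $Mt$ are the elements $at$ with $a$ in the lattice $M^-=\{a\in M\mid tat=a^{-1}\}$. For $b\in M^-$ we have $b(at)b^{-1}=b^2at$, and the squares have finite index in $M^-$. So the involutions in each of the finitely many cosets of $M$ lie in finitely many classes.

Consequently, there are finitely many involutions $\tau_1,\dots,\tau_q\in A\sigma$ such that every involution in $A\sigma$ is conjugate to an element of some $N_1\tau_i$. We conclude by applying Lemma~\ref{lem: involutions} to $N_1$ and each $\tau_i$.
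\end{proof}

\begin{remark}\label{rk: representability}
Theorem~\ref{main th B} also gives back, over $\C$, the representability proved in \cite[Th.~5.5]{LAT}. Intersecting conjugates as above, we obtain a normal algebraic subgroup $N\subset A=\Aut^G(X)$ of countable index. Let $(\varphi_t)_{t\in T}$ be an algebraic family of equivariant automorphisms, parametrized by a variety $T$. Since $\C$ is uncountable, after composing with an element of $A$ we may assume that $\varphi_t\in N$ for a dense set of $t$. Take $x\in X^p$ with trivial stabilizer in $N$. Every $\varphi_t(x)$ lies in the closure of $N\cdot x$ and has trivial stabilizer, so it lies in $N\cdot x\simeq N$. This gives a morphism $T\to N$, which agrees with $t\mapsto\varphi_t$ on a dense set, hence everywhere. Thus the disjoint union of the cosets of $N$ represents the functor of equivariant automorphisms on smooth $\C$-schemes.
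\end{remark}

We end by illustrating the construction of \S\,\ref{sec: one parameter} on the surface whose real forms are listed in \cite[Ex.~6.4]{LAT}.

\begin{example}
Let $G=\Gm$ act on the first factor of $X=\Gm\times\Gm$, with coordinates $(t,c)$. Then $C=\PP^1$, $X_0=X$ and $S=\{0,\infty\}$. We may take $s=t\partial_t$, $n=1$, $V_1=\C s$ and $V_2=\C ts$. The equivariant automorphisms are the maps
\[
\varphi(t,c)=(ac^kt,\,bc^{\pm1}),\qquad a,b\in\C^\times,\ k\in\Z,
\]
and we find $u_1(\varphi)=1$ and $u_2(\varphi)=ac^k$. The subgroup $A'$ corresponds to the exponent $+1$. On it, $\delta$ records the orders $k$ and $-k$ of $ac^k$ at $0$ and $\infty$, so that $N\simeq\Gm^2$. Here $P=\PP^1\times\PP^1$, and $N$ acts on $P$ as the usual torus.
\end{example}

\end{document}
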